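\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Li--Yau inequality for Jacobi fields\\ along the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an inequality of Li--Yau type for positive solutions of the linearized mean curvature flow. It controls both the logarithmic gradient of the solution and the second fundamental form of the moving hypersurface, and the only curvature assumed to be bounded is the mean curvature. This answers a question of Lynch.

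The estimate is local. It holds with universal constants for all two-sided immersed flows of dimension $n\le5$, it holds for $n=6$ under an area bound, and it is false for $n\ge7$. It yields a Harnack inequality and a curvature estimate for mean convex flows that need not be convex, embedded or noncollapsed.
\end{abstract}

\section{Introduction}

This paper deals with positive Jacobi fields along a mean curvature flow, that is, with positive solutions of the linearized flow. The basic example is the mean curvature of a mean convex flow. A minimal hypersurface is a static flow, so the heat equation of the Jacobi operator on an arbitrary two-sided minimal hypersurface is also included.

We show that the logarithmic time derivative of such a field controls, at each point, its logarithmic gradient and the full curvature of the hypersurface. Thus a curvature bound, which is a hypothesis in the classical inequality of Li and Yau~\cite{LY}, becomes here part of the conclusion.\medskip

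Recently, Lynch~\cite{Lynch} used the Maximum Principle to prove a universal estimate of Cheng--Yau type~\cite{CY} for positive Jacobi fields on minimal hypersurfaces of dimension at most three. He asked in~\cite[Question~1.7]{Lynch} for a parabolic analogue along the mean curvature flow, modeled on the inequalities of Li--Yau and Hamilton. The available parabolic estimates do not provide one. For Schr\"odinger operators, the theorem of~\cite{LY} requires a lower Ricci bound and bounds on derivatives of the potential, which in our case means control of the second fundamental form. Hamilton's Harnack inequality~\cite{Ham} requires convexity. The estimates for mean convex flows in~\cite{HS,HK} depend on the initial hypersurface or on a noncollapsing constant. For the heat equation along a compact Ricci flow, a Li--Yau bound under a scalar curvature bound was obtained in~\cite{ZZ}, with constants that depend on the initial metric.

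For Jacobi fields that do not depend on time, universal estimates also follow from the stable Bernstein theorem, by rescaling at a point of almost maximal curvature. This argument breaks down in the parabolic case. Positive solutions exist on unstable hypersurfaces too, and a bound on the time derivative at one point gives no information at the nearby points where the curvature is larger.

We use the stable Bernstein theorem in a different way. Near any point of large curvature, it produces an unstable region, possibly at a much smaller scale. This region makes every positive Jacobi field grow so fast that the growth survives the passage through all the intermediate scales. We then turn this growth over long time intervals into a pointwise inequality by means of $P$-functions. The last step is a quantitative form of an idea familiar from Modica's estimate~\cite{Mod,CGS}, namely to apply the Strong Maximum Principle at almost extremal points.\medskip

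We now fix the setting. Let $n\ge2$, let $M$ be an $n$-dimensional manifold without boundary and let $I=(t_-,t_+]$, where $t_-$ may be $-\infty$. We consider a smooth family of immersions $X:M\times I\to\R^{n+1}$, with smooth unit normal~$\nu$, such that
\begin{equation}\label{MCF}
\partial_tX=-H\nu\qquad\mbox{and}\qquad |H|\le\Lambda\qquad\mbox{in }M\times I,
\end{equation}
for some $\Lambda\ge0$. Here $A_{ij}=\partial_iX\cdot\partial_j\nu$ is the second fundamental form and $H$ is its trace. We write $g(t)$, $\mu_t$ and $B_t(x,r)$ for the induced metric, the area measure and the intrinsic balls. A Jacobi field is a smooth solution of
\begin{equation}\label{JAC}
\partial_tu=\Delta u+|A|^2u\qquad\mbox{in }M\times I.
\end{equation}

No completeness is required, so $M$ may be any open piece of a larger flow. To measure the distance from the boundary, take $z=(x,t)\in M\times I$ and $R>0$. Consider the paths from $z$ made of finitely many curves in time slices and finitely many segments $\{y\}\times[s,s']$ run backwards in time. Let $\cN(z,R)$ be the set of endpoints of those paths whose curves have total length less than $R$, each measured in its own slice, and whose segments have total duration less than $R^2$. We set
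$$ d(z):=\sup\big\{R>0\;:\;\cN(z,R)\mbox{ has compact closure in }M\times I\big\}\in(0,+\infty].$$
If $M$ is closed, or the immersions are proper, or the flow is a static complete minimal hypersurface, then simply
\begin{equation}\label{GLOB}
d(x,t)=\sqrt{t-t_-}.
\end{equation}
(In the proper case, note that $|X-X(z)|\le R+\Lambda R^2$ in $\cN(z,R)$.)

The dimension enters through the following statement.\medskip

\noindent{\bf Assumption B.} Every complete, connected, two-sided, stable minimal immersed hypersurface of $\R^{n+1}$ is flat.\medskip

Stability means that $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for all smooth $\varphi$ with compact support. Assumption~B is a theorem for $n=2$ by~\cite{dCP,FCS,Pog}, for $n=3$ by~\cite{CL}, for $n=4$ by~\cite{CLMS} and for $n=5$ by~\cite{Maz}. Our main result is the following.

\begin{thm}\label{MAIN}
Let $2\le n\le5$ or, more generally, let $n$ be such that Assumption~B holds. There exist $\alpha$, $C>0$, depending only on $n$, such that, if $X$ satisfies~\eqref{MCF} and $u$ is a positive solution of~\eqref{JAC}, then
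\begin{equation}\label{EST}
|A|^2+\frac{|\nabla u|^2}{u^2}\le\alpha\,\frac{\partial_tu}{u}+C\left(\Lambda^2+\frac1{d^2}\right)\qquad\mbox{in }M\times I.
\end{equation}
\end{thm}

When $\Lambda=0$ and $u$ does not depend on time, \eqref{EST} reduces to the Cheng--Yau estimate for Jacobi fields, together with the curvature estimate for stable minimal hypersurfaces that goes back to Schoen~\cite{Sch}. Since Assumption~B is an input, we do not obtain a new proof of the stable Bernstein theorem, and our constants are not explicit. On the other hand, this input is exactly what is needed.

\begin{thm}\label{DIM}
\begin{itemize}
\item[(i)] The conclusion of Theorem~\ref{MAIN} holds in dimension $n$ if and only if Assumption~B does. It is false for every $n\ge7$, even if one of the two terms on the left of~\eqref{EST} is deleted.
\item[(ii)] Let $n=6$ and suppose that, for some $V>0$,
\begin{equation}\label{AREA}
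\mu_t\big(\{|X(\cdot,t)-p|<R\}\big)\le VR^6\qquad\mbox{for all }p\in\R^7,\ R>0,\ t\in I.
\end{equation}
Then~\eqref{EST} holds with $\alpha$ and $C$ depending only on $V$.
\end{itemize}
\end{thm}

For a flow starting from a closed hypersurface, \eqref{AREA} follows from Huisken's monotonicity formula~\cite{Hu90}, with $V$ depending on the initial datum.

The mean curvature solves~\eqref{JAC}. Hence Theorem~\ref{MAIN} gives an inequality of Hamilton's type in which convexity is replaced by mean convexity, as well as an integrated Harnack inequality.

\begin{cor}\label{HARN}
In the setting of Theorem~\ref{MAIN}, suppose that $t_-=0$ and that~\eqref{GLOB} holds. Then, for every smooth path $\gamma:[t_1,t_2]\to M$ with $[t_1,t_2]\subset I$,
$$ \frac{u(\gamma(t_2),t_2)}{u(\gamma(t_1),t_1)}\ge\left(\frac{t_1}{t_2}\right)^{C}\exp\left(\int_{t_1}^{t_2}\Big(\frac{|A|^2}\alpha-\frac\alpha4|\dot\gamma|_{g(t)}^2-C\Lambda^2\Big)\,dt\right),$$
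with $C$ depending only on $n$. Moreover, if $H>0$, then
$$ \partial_tH+C\left(\Lambda^2+\frac1t\right)H\ge\frac1\alpha\left(\frac{|\nabla H|^2}{H}+|A|^2H\right).$$
\end{cor}

Another consequence is a parabolic counterpart of Schoen's estimate. The interior estimates of Ecker and Huisken~\cite{EH} bound the curvature when a component of $\nu$, which is a Jacobi field, stays away from zero in a whole space-time region. Here the Jacobi field is arbitrary, only two of its values are involved, and the dependence is logarithmic.

\begin{thm}\label{CURV}
In the setting of Theorem~\ref{MAIN}, let $(x,t)\in M\times I$ and let $r>0$ satisfy $2r\le d(x,t)$ and $\Lambda r\le1$. Set
$$ N:=1+\max\left\{0,\;\log\frac{u(x,t)}{u(x,t-r^2)}\right\}.$$
Then, for every integer $m\ge0$,
$$ |\nabla^mA|(x,t)\le C(n,m)\left(\frac{\sqrt N}{r}+\Lambda N\right)^{m+1}.$$
\end{thm}

In particular, if $0<H\le\Lambda$, a lower bound for $H$ at the single point $(x,t-r^2)$ controls the curvature and all its derivatives at $(x,t)$.

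For ancient solutions on minimal hypersurfaces the error terms in~\eqref{EST} vanish, and we get a rigidity statement.

\begin{cor}\label{RIG}
Let $n$ be as in Theorem~\ref{MAIN} and let $M$ be a complete, connected, two-sided minimal immersed hypersurface of $\R^{n+1}$. Let $u>0$ solve~\eqref{JAC} in $M\times(-\infty,0]$. If $\partial_tu(x_0,0)\le0$ at some $x_0\in M$, then $M$ is a hyperplane and $u$ is constant.
\end{cor}

\begin{rem}\rm
The term $\Lambda^2$ in~\eqref{EST} is necessary. Take the product of the grim reaper of unit speed with $\R^{n-1}$, and $u=H$. Then $d=+\infty$, while at the tip $|A|=1$ and $\partial_tu=0$.
\end{rem}

The plan of the paper is the following. In Section~\ref{S2} we introduce the curvature scale and show that it changes slowly in time. In Section~\ref{S3} we prove that positive Jacobi fields grow exponentially at this scale. Section~\ref{S4} contains the $P$-function computations. Theorem~\ref{MAIN} is proved in Section~\ref{S5}, and the other results in Section~\ref{S6}.

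\section{The curvature scale and its persistence in time}\label{S2}

From now on, $C$ and $c$ denote positive constants that depend only on $n$, unless otherwise stated, and may change from line to line. Constants with a subscript are fixed. We assume that $\Lambda>0$, since the case $\Lambda=0$ follows by letting $\Lambda\to0$. We often translate time and use the rescaling $X\mapsto X/r$, $t\mapsto t/r^2$, which changes $\Lambda$ into $r\Lambda$ and $d$ into $d/r$.

We recall from~\cite{Hu84} that $H$ solves~\eqref{JAC} and that
\begin{equation}\label{EVO}
\partial_tg=-2HA,\qquad\partial_t\,d\mu_t=-H^2d\mu_t,\qquad\partial_t|A|^2=2\langle A,\nabla^2H\rangle+2H\operatorname{tr}A^3.
\end{equation}

The first lemma is a version of the two-sided pseudolocality theorem of Li and Wang~\cite{LW}. We prove it in the intrinsic form that we need. Its point is that a curvature bound at scale $r$ lasts for a time of order $r/\Lambda$, which can be much longer than $r^2$.

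\begin{lem}\label{PERS}
There exist $\theta$, $\e_0\in(0,1/4)$, depending only on $n$, and $K_m\ge1$, depending only on $n$ and $m$, with the following property. Let $(x,t_0)\in M\times I$ and $r>0$ satisfy
\begin{equation}\label{BALL}
B_{t_0}(x,r)\Subset M,\qquad|A(\cdot,t_0)|\le\frac1r\ \mbox{ in }B_{t_0}(x,r),\qquad\Lambda r\le\e_0,
\end{equation}
and let $J$ be a compact interval such that
\begin{equation}\label{ADM}
t_0\in J\subset I,\qquad\min J-r^2\in I,\qquad\Lambda|J|\le\e_0r.
\end{equation}
Then, in $B_{t_0}(x,\theta r)\times J$ and for all $m\ge0$,
\begin{equation}\label{BG}
|\nabla^mA|\le\frac{K_m}{r^{m+1}},\qquad|\nabla^mH|\le\frac{K_m\Lambda}{r^m},\qquad\frac12g(t_0)\le g(t)\le2g(t_0).
\end{equation}
Moreover, the normal coordinates of $g(t_0)$ at $x$ cover $B_{t_0}(x,\theta r)$, and in these coordinates $\frac14\delta_{ij}\le g_{ij}(t)\le4\delta_{ij}$ and $|\partial_kg_{ij}(t)|\le C/r$ for all $t\in J$.
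\end{lem}

\begin{proof}
We may suppose that $r=1$, that $X(x,t_0)=0$ and that the tangent plane at this point is $\R^n\times\{0\}$. Let $\sigma>0$ be a small dimensional constant and let $\e_0\le\sigma^2$. By~\eqref{BALL}, there is a neighborhood $U$ of $x$, with $B_{t_0}(x,3\sigma)\subset U\Subset M$, that $X(\cdot,t_0)$ maps diffeomorphically onto a graph over $\{\xi\in\R^n:|\xi|<3\sigma\}$ of slope at most $C\sigma$.

Let $J':=[\min J-1,\max J]$ and $t\in J'$. By~\eqref{MCF}, \eqref{EVO} and~\eqref{ADM},
$$ |X(\cdot,t)-X(\cdot,t_0)|\le2\e_0\qquad\mbox{and}\qquad d\mu_t\le e^{2\e_0^2}\,d\mu_{t_0}.$$
Consider the integral varifold induced by $X(\cdot,t)|_U$ in the Euclidean ball with center $X(x,t)$ and radius $2\sigma$. It has no boundary in this ball, its mean curvature is at most $\e_0$, and its mass is at most
$$ e^{2\e_0^2}(1+C\sigma^2)\,\omega_n(2\sigma+4\e_0)^n\le(1+C\sigma)\,\omega_n(2\sigma)^n,$$
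where $\omega_n$ is the volume of the unit ball of $\R^n$. For $\sigma$ small, Allard's theorem (\cite{All}, see also~\cite[Theorem~24.2]{Sim}) applies. It gives a dimensional $\beta\in(0,1)$ such that, in the concentric ball of radius $2\beta\sigma$, the support is a $C^1$ graph of slope at most $1/100$ over some hyperplane. Taking $\beta$ small, the monotonicity formula shows that the density is less than $2$ in this ball. Thus each point of the graph has exactly one preimage in $U$.

The set $X(U,t)$ lies in the slab $\{|x_{n+1}|\le C\sigma^2\}$. If $\sigma$ is small with respect to $\beta$, the above hyperplane is therefore almost horizontal. Hence the part of $X(U,t)$ over $\{|\xi|<\beta\sigma\}$ is the graph of a function $\psi(\cdot,t)$ with $|D\psi|\le1$. We now fix $\sigma$.

By the Inverse Function Theorem, $\psi$ is smooth in $(\xi,t)$, and it solves the graphical mean curvature flow for $t\in J'$. The interior estimates of~\cite{EH} bound all its derivatives for $|\xi|<\beta\sigma/2$ and $t\ge\min J-1/2$. In this region $H$ solves a linear, homogeneous, uniformly parabolic equation whose coefficients have bounded derivatives, and $|H|\le\Lambda$. Together with the Schauder estimates, this gives the first two bounds in~\eqref{BG} for $|\xi|<\beta\sigma/4$ and $t\in J$. If $\theta\le\beta\sigma/8$ and $2\e_0\le\theta$, the points of $B_{t_0}(x,\theta)$ stay in this region.

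For $\theta$ small, the statement on normal coordinates holds at time $t_0$, with $2$ in place of $4$. By~\eqref{EVO} and the bounds just proved, the time derivatives of the metric and of its connection are bounded by $C\Lambda$. Integrating over $J$, and decreasing $\e_0$ if needed, we obtain the remaining claims.
\end{proof}

In the coordinates of Lemma~\ref{PERS}, with $r=1$, equation~\eqref{JAC} is uniformly parabolic in divergence form, with bounded lower order coefficients. Thus the Harnack and weak Harnack inequalities~\cite{Mos,Tru} apply, and we use them in the following forms. If $u>0$ solves~\eqref{JAC} and $\min J+1\le s<s'\le\max J$, then
\begin{equation}\label{H1}
\sup_{B_{t_0}(x,\theta/2)}u(\cdot,s)\le C(n,s'-s)\inf_{B_{t_0}(x,\theta/2)}u(\cdot,s').
\end{equation}
If $s_1<s_2<s_3$, $[s_1-1,s_3]\subset J$, and $h\ge0$ satisfies $\partial_th\ge\Delta h$ in $B_{t_0}(x,\theta/2)\times[s_1-1,s_3]$, then
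\begin{equation}\label{H2}
\int_{s_1}^{s_2}\int_{B_{t_0}(x,\theta/4)}h\,d\mu_{t_0}\,dt\le C(n,s_2-s_1,s_3-s_2)\,h(x,s_3).
\end{equation}

For $z=(x,t)$ we now define
$$ \ell(z):=\min\left\{\frac{d(z)}2,\frac{\e_0}\Lambda\right\},\qquad\rho(z):=\max\Big\{r\in(0,\ell(z)]\;:\;|A(\cdot,t)|\le\frac1r\mbox{ in }B_t(x,r)\Big\},$$
and we call $\rho$ the curvature scale. By concatenating paths, we see that
\begin{equation}\label{TRI}
\mbox{if }z'\in\cN(z,s),\mbox{ then }\ \cN(z',R)\subset\cN(z,R+s),\quad d(z')\ge d(z)-s,\quad\ell(z')\ge\ell(z)-s.
\end{equation}
It follows that $\ell$ and $\rho$ are positive and $1$-Lipschitz on each time slice. Condition~\eqref{BALL} holds whenever $r\le\rho(x,t_0)$, and in that case $J=[t_0-r^2,t_0]$ satisfies~\eqref{ADM}. In particular,
\begin{equation}\label{DER}
|A|\le\rho^{-1}\qquad\mbox{and}\qquad|\nabla^mA|\le K_m\rho^{-m-1}\qquad\mbox{in }M\times I.
\end{equation}

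\begin{lem}\label{SCALE}
There exists $C_*\ge2$ with the following property. Let $z=(x,t_0)$ and $r:=\rho(z)<\ell(z)$. If $0\le\tau\le\ell(z)^2$ and $\Lambda\tau\le\e_0r$, then
$$ \ell(x,t_0-\tau)\ge\frac{\ell(z)}2\qquad\mbox{and}\qquad\frac r{C_*}\le\rho(x,t_0-\tau)\le C_*r.$$
\end{lem}

\begin{proof}
Let $t:=t_0-\tau$, $J:=[t,t_0]$ and $C_*:=\max\{2K_0,4/\theta\}$. By~\eqref{TRI} we have $d(x,t)\ge d(z)-\sqrt\tau\ge d(z)/2$, which gives the first claim. Lemma~\ref{PERS} shows that $|A(\cdot,t)|\le K_0/r$ in $B_t(x,\theta r/2)\subset B_{t_0}(x,\theta r)$. Hence $\rho(x,t)\ge r/C_*$.

If $\rho(x,t)>C_*r$, we apply Lemma~\ref{PERS} at $(x,t)$, with radius $C_*r$ and the same $J$. It gives $|A(\cdot,t_0)|\le1/(2r)$ in $B_{t_0}(x,2r)$. Then $\rho(z)\ge\min\{2r,\ell(z)\}>r$, a contradiction.
\end{proof}

\begin{lem}\label{CHAIN}
Let $u>0$ solve~\eqref{JAC}. Let $y$ and $y'$ be joined by a curve of $g(t_0)$-length at most $Lr$ along which $\rho(\cdot,t_0)\ge r$. If $J$ satisfies~\eqref{ADM} and $[s-r^2,s+r^2]\subset J$, then
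$$ \log u(y,s)\le\log u(y',s+r^2)+C(n,L).$$
\end{lem}

\begin{proof}
Rescale so that $r=1$. Lemma~\ref{PERS} applies at each point of the curve. Divide the curve into $k=k(n,L)$ arcs of length less than $\theta/2$, and use~\eqref{H1} on each of them with time step $1/k$.
\end{proof}

\section{Instability and growth of positive Jacobi fields}\label{S3}

In this section and in Section~\ref{S5} we suppose that Assumption~B holds. It is used directly only in the next lemma.

\begin{lem}\label{UNST}
There exist $L\ge2$ and $\lambda>0$, depending only on $n$, with the following property. If
$$ \rho(x,t)=1,\qquad\ell(x,t)\ge4L\qquad\mbox{and}\qquad\rho(\cdot,t)\ge\frac12\ \mbox{ in }B_t(x,L),$$
then there exists $\varphi\in C^\infty_c(B_t(x,L))$ such that
\begin{equation}\label{NEG}
\int\varphi^2\,d\mu_t=1\qquad\mbox{and}\qquad\int\big(|A|^2\varphi^2-|\nabla\varphi|^2\big)\,d\mu_t\ge2\lambda.
\end{equation}
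\end{lem}

\begin{proof}
Otherwise, for each integer $k\ge2$ there are a flow and a point $(x_k,t_k)$ for which the statement fails with $L=k$ and $\lambda=1/k$. The balls $B_{t_k}(x_k,k)$ are relatively compact. On them $|H|\le\e_0/(4k)$, and by~\eqref{DER} each derivative of $A$ is bounded uniformly in $k$. Since $\rho(x_k,t_k)=1$ and $\ell(x_k,t_k)\ge2$, we have $|A|>1/2$ somewhere in $B_{t_k}(x_k,2)$.

After translations, a subsequence of these pointed immersions converges smoothly to a complete, connected, two-sided minimal immersion that is not flat. By Assumption~B, the limit carries a compactly supported $\varphi$ with $\int(|A|^2\varphi^2-|\nabla\varphi|^2)>0$. Transplanting $\varphi$ to $B_{t_k}(x_k,k)$ and normalizing it, we reach a contradiction for large $k$.
\end{proof}

From now on $u$ is a positive solution of~\eqref{JAC} and $f:=\log u$. Writing $f_t=\partial_tf$, we have
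\begin{equation}\label{EQF}
f_t=\Delta f+|\nabla f|^2+|A|^2.
\end{equation}

\begin{lem}\label{GROW0}
There exists $K\ge2$, depending only on $n$, with the following property. If $S\ge K$, $[0,S]\subset I$, $\rho(x,0)=1$ and $\ell(x,0)\ge KS^2$, then
$$ f(x,S)-f(x,-S)\ge\lambda S.$$
\end{lem}

\begin{proof}
We take $K$ large in the course of the proof. Note that $\Lambda\le\e_0/(KS^2)$ and $-S-2\in I$.\smallskip

\noindent{\it Step 1: descent to an unstable region.} We work in the slice $t=0$. Let $r_j:=2^{-j}$ and $y_0:=x$. Suppose that $y_j$ is given, with $\rho(y_j,0)=r_j$. If $\rho(\cdot,0)\ge r_j/2$ in $B_0(y_j,Lr_j)$, we stop. If not, we take a curve of length less than $Lr_j$ from $y_j$ to a point where $\rho<r_j/2$, and we let $y_{j+1}$ be its first point where $\rho=r_j/2$. Then $\rho\ge r_j/2$ on the arc from $y_j$ to $y_{j+1}$.

All these points lie in $B_0(x,2L)$. This ball has compact closure, on which $\rho(\cdot,0)$ has a positive minimum. Hence the construction stops at some index $k\ge0$, on which we have no bound. By~\eqref{TRI}, $\ell(y_k,0)\ge4Lr_k$, so Lemma~\ref{UNST} applies at $(y_k,0)$ after rescaling by $r_k$.

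We define
$$ \tau:=\min\{S-2,\;S^2r_k\},\qquad\tau_{k+1}:=\tau,\qquad\tau_j:=\tau_{j+1}+\frac{r_j^2}4\quad\mbox{for }j=k,\dots,0,$$
and $J_j:=[-\tau_j-r_j^2,\tau_j]$. Since $\tau_j\le\tau+r_j^2/3$, for $0\le j\le k$ we have
\begin{equation}\label{SHORT}
J_j\subset[-S-1,S]\qquad\mbox{and}\qquad\Lambda|J_j|\le\Lambda(2S^2+2)\,r_j\le\frac{4\e_0}K\,r_j.
\end{equation}
Thus $J_j$ satisfies~\eqref{ADM} with $t_0=0$ and $r=r_j/2$.\smallskip

\noindent{\it Step 2: growth in the unstable region.} We claim that there is a probability measure $\pi$, supported in $B_0(y_k,Lr_k)$, such that
\begin{equation}\label{RATE}
\frac d{dt}\int f(\cdot,t)\,d\pi\ge\frac\lambda{r_k^2}\qquad\mbox{for all }t\in J_k.
\end{equation}
To check this, we rescale so that $r_k=1$. By~\eqref{SHORT}, we then have $\Lambda|J_k|\le1/K$. Let $\varphi$ be given by Lemma~\ref{UNST} and set
$$ d\pi:=\varphi^2\,d\mu_0,\qquad h(\cdot,t):=\frac12\int_0^tH^2(\cdot,s)\,ds,\qquad\phi:=e^h\varphi.$$
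By~\eqref{EVO}, $d\pi=\phi^2\,d\mu_t$ for every $t$. Using~\eqref{EQF}, integrating by parts and completing the square, we find that
\begin{align*}
\frac d{dt}\int f\,d\pi&=\int\big(\phi^2|\nabla f|^2-2\phi\,\nabla\phi\cdot\nabla f+|A|^2\phi^2\big)\,d\mu_t\\
&\ge\int\big(|A|^2\phi^2-|\nabla\phi|^2\big)\,d\mu_t=\int\Big(|A(\cdot,t)|^2\varphi^2-|d\varphi+\varphi\,dh|^2_{g(t)}\Big)\,d\mu_0,
\end{align*}
where $d\varphi$ and $dh$ are the spatial differentials.

Lemma~\ref{PERS} applies with $r=1/2$ at every point of $B_0(y_k,L)$. Together with~\eqref{EVO}, it shows that, in $B_0(y_k,L)\times J_k$,
$$ |g(t)-g(0)|_{g(0)}+\big||A(\cdot,t)|^2-|A(\cdot,0)|^2\big|+|dh|_{g(0)}\le C\Lambda|J_k|\le\frac CK.$$
Also, \eqref{NEG} gives $\int|\nabla\varphi|^2d\mu_0\le\int|A|^2\varphi^2d\mu_0\le4$ at time $0$. Therefore $\frac d{dt}\int f\,d\pi\ge2\lambda-C/K$, and~\eqref{RATE} follows for $K$ large.\smallskip

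\noindent{\it Step 3: return to the initial scale.} We go back to the original units and set
$$ G_j:=f(y_j,\tau_j)-f(y_j,-\tau_j).$$
For every $y\in B_0(y_k,Lr_k)$, Lemma~\ref{CHAIN} with $r=r_k/2$ gives
$$ f(y_k,-\tau_k)\le f(y,-\tau)+C\qquad\mbox{and}\qquad f(y,\tau)\le f(y_k,\tau_k)+C.$$
Integrating in $d\pi(y)$ and using~\eqref{RATE}, we get $G_k\ge2\lambda4^k\tau-C$. In the same way, two applications of Lemma~\ref{CHAIN} along the arc from $y_j$ to $y_{j+1}$ give $G_j\ge G_{j+1}-C$ for $j<k$.

Finally, $S-\tau_0\ge1$. We divide $[\tau_0,S]$ and $[-S,-\tau_0]$ into steps of length $r^2\in[1/2,1]$, and on each step we use Lemma~\ref{CHAIN} with $y=y'=x$ and $J=[-S-1,S]$. Altogether,
$$ f(x,S)-f(x,-S)\ge2\lambda4^k\tau-C(k+1)-C(S-\tau).$$
If $\tau=S-2$, the right hand side is at least $4^k\big(2\lambda(S-2)-3C\big)$. If $\tau=S^2r_k$, it is at least $2^k(2\lambda S^2-C-CS)$. For $S\ge K$ and $K$ large, both quantities exceed $\lambda S$, whatever the value of $k$.
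\end{proof}

We will use this result in the following backward form.

\begin{prop}\label{GROW}
There exist $c_1>0$ and $C_1\ge2$ such that, if $T\ge C_1$, $\rho(x,t)=1$ and $\ell(x,t)\ge C_1T^2$, then
$$ u(x,t-T)\le e^{-c_1T}\,u(x,t).$$
\end{prop}

\begin{proof}
Let $C_1:=2KC_*^5$ and $r:=\rho(x,t-T/2)$. By Lemma~\ref{SCALE}, we have $C_*^{-1}\le r\le C_*$ and $\ell(x,t-T/2)\ge C_1T^2/2$. We move the origin of time to $t-T/2$ and rescale by $r$. Then Lemma~\ref{GROW0} applies with $S:=T/(2r^2)$, and it gives the claim with $c_1:=\lambda/(2C_*^2)$.
\end{proof}

\section{$P$-function computations}\label{S4}

We introduce the operator
$$ \cL:=\partial_t-\Delta-2\nabla f\cdot\nabla.$$
It is related to~\eqref{JAC} by the identity
\begin{equation}\label{CONJ}
(\partial_t-\Delta-|A|^2)(u\psi)=u\,\cL\psi,
\end{equation}
valid for every smooth $\psi$. On a static minimal hypersurface one has $\cL f_t=0$. In general there is a remainder, each term of which contains $H$ or one of its derivatives.

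\begin{lem}\label{COMP}
We have
$$ \cL|\nabla f|^2=-2|\nabla^2f|^2+2|A(\nabla f)|^2+2\nabla f\cdot\nabla|A|^2\qquad\mbox{and}\qquad\cL f_t=\mathscr R,$$
where
$$ \mathscr R:=2H\langle A,\nabla^2f\rangle+2HA(\nabla f,\nabla f)+2A(\nabla H,\nabla f)+2\langle A,\nabla^2H\rangle+2H\operatorname{tr}A^3.$$
\end{lem}

\begin{proof}
By~\eqref{EVO},
\begin{equation}\label{DT}
\partial_t|\nabla f|^2=2\nabla f\cdot\nabla f_t+2HA(\nabla f,\nabla f).
\end{equation}
The Bochner formula and the Gauss equation $\mathrm{Ric}=HA-A^2$ give
$$ \Delta|\nabla f|^2=2|\nabla^2f|^2+2\nabla f\cdot\nabla\Delta f+2HA(\nabla f,\nabla f)-2|A(\nabla f)|^2.$$
Subtracting and using~\eqref{EQF}, we obtain the first identity. Next, by~\eqref{EVO} and the Codazzi equation $\operatorname{div}A=\nabla H$,
$$ \partial_t\Delta f=\Delta f_t+2H\langle A,\nabla^2f\rangle+2A(\nabla H,\nabla f).$$
The second identity follows by differentiating~\eqref{EQF} in time and using this formula, \eqref{DT} and~\eqref{EVO}.
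\end{proof}

In the cylinder of Lemma~\ref{PERS} with $r=1$, we have $\Lambda\le1$, and Lemma~\ref{COMP} gives
\begin{equation}\label{INEQ}
\cL|\nabla f|^2\le-2|\nabla^2f|^2+C(|\nabla f|^2+1),\qquad|\cL f_t|\le C\Lambda\big(|\nabla^2f|+|\nabla f|^2+1\big).
\end{equation}
The argument of Li and Yau~\cite{LY} now gives a first estimate, with an error of the size of the curvature.

\begin{lem}\label{LYL}
There exists $C_2\ge1$ such that, in the setting of Lemma~\ref{PERS} with $r=1$ and $|J|\ge1$,
\begin{equation}\label{LY1}
|\nabla f|^2\le2f_t+C_2\qquad\mbox{in }B_{t_0}(x,\theta/2)\times[\min J+1,\max J].
\end{equation}
Consequently,
\begin{equation}\label{LY2}
|\nabla f|^2\le2f_t+C_2\,\rho^{-2}\qquad\mbox{in }M\times I.
\end{equation}
\end{lem}

\begin{proof}
Let $P:=|\nabla f|^2-2f_t$. By~\eqref{EQF}, $-\Delta f\ge\frac12(P+|\nabla f|^2)$. Hence, where $P>0$, \eqref{INEQ} yields
$$ \cL P\le-|\nabla^2f|^2+C(|\nabla f|^2+1)\le-\frac{(P+|\nabla f|^2)^2}{4n}+C(|\nabla f|^2+1).$$
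Using the coordinates of Lemma~\ref{PERS}, we choose a cutoff $\chi$ with values in $[0,1]$ that equals $1$ on the set in~\eqref{LY1}, vanishes near the parabolic boundary of $B_{t_0}(x,\theta)\times J$, and satisfies $|\partial_t\chi|+|\nabla\chi|+|\nabla^2\chi|\le C$. At a positive maximum of $\chi^2P$ we have $\chi\nabla P=-2P\nabla\chi$, and so
$$ 0\le\cL(\chi^2P)\le\chi^2\cL P+CP+C\chi|\nabla f|P.$$
We multiply by $\chi^2$ and set $Y:=\chi^2(P+|\nabla f|^2)$. This gives $Y^2\le C(1+Y+Y^{3/2})$, hence $\chi^2P\le Y\le C$ at the maximum point, and~\eqref{LY1} follows. To get~\eqref{LY2} at $(x,t_0)$, rescale by $\rho(x,t_0)$ and take $J=[t_0-1,t_0]$.
\end{proof}

The function that will absorb the remainder $\mathscr R$ is
\begin{equation}\label{W}
w:=4f_t-|\nabla f|^2+2C_2+1.
\end{equation}
By~\eqref{LY1} and~\eqref{INEQ}, there exists $C_3\ge1$ such that, on the set in~\eqref{LY1},
\begin{equation}\label{WP}
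w\ge|\nabla f|^2+1\qquad\mbox{and}\qquad\cL w\ge|\nabla^2f|^2-C_3w.
\end{equation}

\section{Proof of Theorem~\ref{MAIN}}\label{S5}

In view of~\eqref{DER} and~\eqref{LY2}, we have to bound $\rho^{-2}$ in terms of $f_t$. The main step shows that, if $f_t$ is not large compared with $\rho^{-2}$ at some point, then it is smaller by a definite amount at a nearby point.

\begin{prop}\label{DROP}
There exists $\delta\in(0,1)$, depending only on $n$, with the following property. If $z\in M\times I$, $r:=\rho(z)$,
$$ \ell(z)\ge\frac r\delta\qquad\mbox{and}\qquad f_t(z)\le\frac\delta{r^2},$$
then there exists $z'\in\cN(z,r/\delta)$ such that $f_t(z')<f_t(z)-2\delta r^{-2}$.
\end{prop}

\begin{proof}
We normalize so that $z=(x,0)$, $r=1$ and $u(z)=1$. We will first fix a large $T$, and then take $\delta$ small in terms of $n$ and $T$. Since $\Lambda\le\e_0\delta$ and $d(z)\ge2/\delta$, Lemma~\ref{PERS} then applies with $J=[-T-3,0]$. Thus~\eqref{INEQ} and~\eqref{WP} hold, with constants independent of $T$, in
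$$ Q:=B_0(x,\theta/2)\times[-T-2,0]\subset\cN(z,1/\delta).$$
We write $B:=B_0(x,\theta/4)$. Since $f_t(z)\le1$, we see from~\eqref{W} that
\begin{equation}\label{WZ}
w(z)\le2C_2+5.
\end{equation}

\noindent{\it Step 1: $u$ is not small shortly before time $0$.} We claim that there are $s\in(0,1/4)$ and $c_2>0$, depending only on $n$, such that
\begin{equation}\label{LOW}
\int_Bu(\cdot,-s)\,d\mu_0\ge2c_2.
\end{equation}
Let $s<1/(4C_3)$ and set
$$ \eta:=\max_{\overline B}u(\cdot,-2s),\qquad\tau:=t+2s,\qquad q:=\frac{16}{\theta^2}\,\mathrm{dist}_{g(0)}(x,\cdot)^2.$$
In $\overline B\times[-2s,0]$, by~\eqref{WP}, Lemma~\ref{PERS} and~\eqref{CONJ} respectively, we have
\begin{align*}
\cL(\tau w)&\ge(1-C_3\tau)\,w\ge\tfrac12|\nabla f|^2,\\
\cL q&\ge-C-C|\nabla f|\ge-C_4-\tfrac12|\nabla f|^2,\\
\cL\big(e^{K_0^2\tau}/u\big)&=(K_0^2-|A|^2)\,e^{K_0^2\tau}/u\ge0.
\end{align*}
Hence the function
$$ \Psi:=\tau w+q+C_4\tau+\frac{\eta\,e^{K_0^2\tau}}u$$
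satisfies $\cL\Psi\ge0$. Its four terms are nonnegative, the second equals $1$ on $\partial B$, and the last is at least $1$ for $t=-2s$. By the Maximum Principle and~\eqref{WZ},
$$ 1\le\Psi(z)\le2s\,(2C_2+5+C_4)+\eta\,e^{2K_0^2s}.$$
Fixing $s$ small, we get $\eta\ge1/4$. Then~\eqref{H1} gives $u(\cdot,-s)\ge c$ in $B$, which proves~\eqref{LOW}.\smallskip

\noindent{\it Step 2: $u$ is small long before time $0$.} If $T\ge C_1$ and $1/\delta\ge C_1T^2$, then~\eqref{H1} and Proposition~\ref{GROW} give
$$ \int_Bu(\cdot,-T-1)\,d\mu_0\le C\,u(x,-T)\le Ce^{-c_1T}.$$
We fix $T$, depending only on $n$, so that the right hand side is at most $c_2$. Comparing with~\eqref{LOW}, we obtain
\begin{equation}\label{GAIN}
\int_{-T-1}^{-s}\int_B\partial_tu\,d\mu_0\,dt\ge c_2.
\end{equation}

\noindent{\it Step 3: conclusion.} Suppose, for a contradiction, that $f_t\ge f_t(z)-2\delta$ in $Q$. Then
$$ v:=f_t-f_t(z)+2\delta+\Lambda\,e^{C_5(t+T+2)}\,w$$
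is nonnegative in $Q$. By~\eqref{INEQ} and~\eqref{WP}, if the dimensional constant $C_5$ is large enough,
$$ \cL v\ge-C\Lambda\big(|\nabla^2f|+w\big)+\Lambda\big(|\nabla^2f|^2+(C_5-C_3)\,w\big)\ge0\qquad\mbox{in }Q,$$
where we used that $w\ge1$. By~\eqref{CONJ}, $uv$ is a nonnegative supersolution of the heat equation in $Q$. Moreover $v\ge f_t$, because $f_t(z)\le\delta$, and so $uv\ge\partial_tu$. From~\eqref{GAIN}, \eqref{H2} and~\eqref{WZ} we conclude that
$$ c_2\le\int_{-T-1}^{-s}\int_Buv\,d\mu_0\,dt\le C\,v(z)\le C(\delta+\Lambda)\le C\delta.$$
Since $s$ and $T$ have been fixed, $C$ depends only on $n$. This is impossible for $\delta$ small.
\end{proof}

We now iterate Proposition~\ref{DROP}, in the manner of the doubling lemma of~\cite{PQS}.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let
$$ \kappa:=\left(1+\frac{2\delta}{C_2}\right)^{1/2}\qquad\mbox{and}\qquad R_0:=\frac1\delta\left(1+\sqrt{\frac{C_2}\delta}\;\sum_{j=0}^\infty\kappa^{-j}\right).$$
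We claim that
\begin{equation}\label{CLAIM}
\mbox{if }\ \ell(z)\ge2R_0\,\rho(z),\qquad\mbox{then }\ f_t(z)>\delta\rho(z)^{-2}.
\end{equation}
Suppose that this fails at some $z_0$, and rescale so that $\rho(z_0)=1$. We construct points $z_1,z_2,\dots$ such that, writing $\rho_j:=\rho(z_j)$ and $m_j:=-f_t(z_j)$,
\begin{equation}\label{SEQ}
z_j\in\cN(z_{j-1},\rho_{j-1}/\delta)\qquad\mbox{and}\qquad m_j\ge\delta\kappa^{2(j-1)}.
\end{equation}
Proposition~\ref{DROP} at $z_0$ provides $z_1$. Suppose that $z_1,\dots,z_j$ have been found. By~\eqref{LY2}, for $1\le i\le j$,
\begin{equation}\label{MR}
m_i\le C_2\,\rho_i^{-2},\qquad\mbox{and hence}\qquad\rho_i\le\sqrt{C_2/\delta}\;\kappa^{1-i}.
\end{equation}
Thus $\sum_{i=0}^j\rho_i/\delta\le R_0$. By~\eqref{TRI}, it follows that $z_j\in\cN(z_0,R_0)$ and $\ell(z_j)\ge R_0\ge\rho_j/\delta$. As $f_t(z_j)<0$, Proposition~\ref{DROP} applies at $z_j$. It gives $z_{j+1}\in\cN(z_j,\rho_j/\delta)$ with
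$$ m_{j+1}>m_j+2\delta\rho_j^{-2}\ge\kappa^2m_j,$$
where we used~\eqref{MR}. This completes the construction.

All the points $z_j$ lie in $\cN(z_0,R_0)$, which has compact closure in $M\times I$ since $R_0<d(z_0)$. But $f_t(z_j)\to-\infty$ by~\eqref{SEQ}, against the smoothness of $f$. This proves~\eqref{CLAIM}.

At the points where $\ell<2R_0\rho$, we use~\eqref{LY2} to see that
$$ \rho^{-2}-\frac{f_t}\delta\le\left(1+\frac{C_2}\delta\right)\rho^{-2}\le4R_0^2\left(1+\frac{C_2}\delta\right)\ell^{-2}.$$
Together with~\eqref{CLAIM}, this shows that
\begin{equation}\label{RHO}
\rho^{-2}\le\frac{f_t}\delta+C\ell^{-2}\qquad\mbox{in }M\times I.
\end{equation}
Finally, by~\eqref{DER}, \eqref{LY2} and~\eqref{RHO},
$$ |A|^2+|\nabla f|^2\le2f_t+(C_2+1)\rho^{-2}\le\left(2+\frac{C_2+1}\delta\right)f_t+C\ell^{-2}.$$
Since $\ell^{-2}\le4d^{-2}+\e_0^{-2}\Lambda^2$, this is~\eqref{EST}.
\end{proof}

\section{Proofs of Theorems~\ref{DIM} and~\ref{CURV} and of Corollaries~\ref{HARN} and~\ref{RIG}}\label{S6}

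We begin with the role of the dimension.

\begin{proof}[Proof of Theorem~\ref{DIM}]
One implication in~(i) is Theorem~\ref{MAIN}. For the other, let $M$ be a complete, connected, two-sided stable minimal hypersurface. It is not compact, so by~\cite[Theorem~1]{FCS} there is a function $u>0$ with $\Delta u+|A|^2u=0$. We regard $M$ as a static flow on $(-\infty,0]$. Then $\Lambda=0$, $d=+\infty$ and $\partial_tu=0$, so the right hand side of~\eqref{EST} vanishes. The vanishing of either term on the left forces $A\equiv0$; for the gradient term, this follows from the equation for $u$. Hence Assumption~B holds.

In $\R^8$ there are smooth, complete, non-flat area minimizing boundaries~\cite{BDG,HaS}. Their products with $\R^{n-7}$ violate Assumption~B for every $n\ge7$. This proves~(i).

For~(ii), note that~\eqref{AREA} is invariant under rescaling, so we only need Lemma~\ref{UNST} for flows that satisfy~\eqref{AREA}, with $L$ and $\lambda$ depending on $V$. The limit immersion in the proof of that lemma inherits~\eqref{AREA}. It is complete with bounded curvature, so its intrinsic unit balls have area bounded from below, and~\eqref{AREA} then implies that it is proper. By a theorem of Bellettini~\cite{Bel}, a properly immersed, two-sided, stable minimal hypersurface of $\R^7$ with Euclidean area growth is flat. We use this in place of Assumption~B, and the rest of the proof is unchanged.
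\end{proof}

The curvature estimate comes from integrating~\eqref{RHO} along a trajectory.

\begin{proof}[Proof of Theorem~\ref{CURV}]
Let $z=(x,t)$. For $s\in[t-r^2,t]$, \eqref{TRI} gives $d(x,s)\ge r$, and hence $\ell(x,s)\ge\e_0r$. Therefore, by~\eqref{RHO},
$$ \int_{t-r^2}^t\rho(x,s)^{-2}\,ds\le CN.$$
If $\rho(z)=\ell(z)$, then $\rho(z)\ge\e_0r$. Otherwise, let $\tau:=\min\{\e_0^2r^2,\;\e_0\rho(z)/\Lambda\}$. By Lemma~\ref{SCALE}, $\rho(x,s)\le C_*\rho(z)$ for all $s\in[t-\tau,t]$, and so $\tau\le CN\rho(z)^2$. This means that either $r^2\le CN\rho(z)^2$ or $1\le C\Lambda N\rho(z)$. In all cases
$$ \frac1{\rho(z)}\le C\left(\frac{\sqrt N}r+\Lambda N\right),$$
and we conclude by~\eqref{DER}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{HARN}]
We have $\nabla f\cdot\dot\gamma\ge-\frac1\alpha|\nabla f|^2-\frac\alpha4|\dot\gamma|^2$. Hence~\eqref{EST} and~\eqref{GLOB} give
$$ \frac d{dt}f(\gamma(t),t)=f_t+\nabla f\cdot\dot\gamma\ge\frac{|A|^2}\alpha-\frac\alpha4|\dot\gamma|^2-C\left(\Lambda^2+\frac1t\right),$$
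and the first claim follows by integration. The second is~\eqref{EST} for $u=H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RIG}]
Here~\eqref{EST} reads $|A|^2+|\nabla f|^2\le\alpha f_t$. Thus $\partial_tu\ge0$ everywhere and $\partial_tu(x_0,0)=0$. Since the hypersurface is static, $\partial_tu$ solves~\eqref{JAC}. By the Strong Maximum Principle it vanishes in $M\times(-\infty,0]$. Using~\eqref{EST} once more, we get $A\equiv0$ and $\nabla u\equiv0$.
\end{proof}

\end{document}
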